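# Coherent Scattering from Solid-State Emitters: The Phonon Limit for Arbitrary Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice vibrations are reported to remove a fixed Franck–Condon fraction of the light scattered by a solid-state emitter, however it is excited. We replace this rule with a bound on the coherent fraction that holds for every laser waveform, at any temperature, radiative rate and linear phonon coupling. The drive enters only through its mean power and the mean excited population it produces. At low power per scattered photon, no pulse sequence can beat the Franck–Condon limit. At high power, the unavoidable loss falls inversely with that power. For weak coupling, low temperature and slow radiative decay, a single continuous laser attains the bound at every population, so pulse shaping offers no advantage at leading order.

---

Light scattered coherently by a single emitter follows the phase of the laser, although the emitter releases photons one at a time. This regime was observed in atoms [1] and later in quantum dots (QDs) [2,3], where it is of interest for optical networks. Such applications need light that is both coherent and bright.

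Consider a two-level emitter with lowering operator $\sigma$, decay rate $\Gamma$ and excited population $n(t)=\langle\sigma^\dagger\sigma\rangle$. With a bar denoting a long-time average, the photon flux is $\Gamma\bar n$ and its coherent fraction is

$$
\mathcal F_{CS}=\frac{\overline{|\langle\sigma\rangle|^2}}{\bar n}\equiv(1-\bar n)(1-\Lambda). \tag{1}
$$

In a continuously driven steady state this is the weight of the elastic peak. Positivity of the emitter's state requires $\Lambda\ge0$, and we call $\Lambda$ the coherence loss. An ideal atom reaches $\mathcal F_{CS}=1-2\bar n$, so its loss vanishes at low excitation.

A solid-state emitter also scatters into a phonon sideband [4]. Polaron theory predicts that the sideband carries a fraction $1-B^2$ of the light even under weak driving, where $B$ is the Franck–Condon factor [5]. Brash *et al.* [6] and Koong *et al.* [7] observed this in QDs. Both concluded that the loss does not depend on how the emitter is excited.

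Other work indicates that this conclusion has a limited range. Resonance Raman theory shows that large detuning suppresses vibrational scattering [8], and the phonon problem is solved exactly for weak continuous driving [9]. Variational polaron theory predicts a drive-dependent Franck–Condon factor [10,11] and phonon-enhanced coherent scattering [12]. Tensor networks now treat chosen few-photon pulses exactly [13]. All of these evaluate a specified drive. Limits on control are known for qubit memories, at second order in the noise for an energy constraint [14] and for ideal $\pi$ pulses with a timing constraint [15]. To our knowledge, no bound on coherent scattering covers all drives.

Here we derive such a bound, with no Born or Markov approximation for the phonons, and establish regimes in which it is attained. The result identifies the resource needed to remove the phonon loss, and recovers $B^2$ as a limiting case. Derivations are given in the Supplemental Material (SM).

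In the rotating frame, with $\hbar=1$ and $\hat n=\sigma^\dagger\sigma$, the Hamiltonian is

$$
H(t)=\Delta(t)\hat n+\tfrac12\big[\Omega(t)\sigma^\dagger+\Omega^*(t)\sigma\big]+\hat n\sum_kg_k(b_k^\dagger+b_k)+\sum_k\nu_kb_k^\dagger b_k . \tag{2}
$$

The emitter–laser detuning $\Delta(t)$ is arbitrary. So is the complex Rabi frequency $\Omega(t)$, provided its mean square $\Omega_{\rm rms}^2$ is finite. Pulse trains, chirps and multicolour fields are therefore included. Spontaneous emission is a Lindblad term acting on the joint emitter–phonon state, and $\Gamma$ may include a broadband Purcell enhancement. The emitter starts in its ground state, with the phonons at temperature $T$. We use the spectral density $J(\nu)=\alpha\nu^3e^{-\nu^2/\nu_c^2}$ of Ref. [6].

For any drive with $0<\bar n<1$, define

$$
\eta=\frac{\Omega_{\rm rms}}{2\sqrt{\bar n(1-\bar n)}},\qquad
S(\eta)=\int_0^\infty\frac{J(\nu)\coth(\nu/2k_BT)}{(\nu+\eta)^2}\,d\nu . \tag{3}
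$$

At low excitation, $\eta^2$ is proportional to the laser energy spent per scattered photon. The usual Franck–Condon factor is $B^2=e^{-S(0)}$. Our main result is that **every drive obeys**

$$
\boxed{\;\Lambda\ \ge\ \frac{S(\eta)}{1+2\ell^2/S(\eta)}\;} \tag{4}
$$

where

$$
\ell=\int_0^\infty\!\big(|\dot K-\Gamma K|+\eta|K|\big)\,d\tau,\qquad
K(\tau)=\int_0^\infty\! J(\nu)\,\frac{\coth(\nu/2k_BT)\cos\nu\tau-i\sin\nu\tau}{(\nu+\eta)^2}\,d\nu . \tag{5}
$$

Equation (4) holds at every coupling strength and temperature, and remains valid with added pure dephasing. The correction in its denominator satisfies $2\ell^2/S\le c\,\alpha\nu_c^2$, where $c$ depends only on $k_BT/\nu_c$ and stays bounded as $T\to0$. At weak coupling the bound is thus $\Lambda\gtrsim S(\eta)$, uniformly over all drives and radiative rates.

The origin of Eq. (4) is as follows. An emitter in a superposition pushes each phonon mode differently in its two states. Either the mode becomes correlated with the population, or the laser transfers that correlation to the optical current. Both correlations make the emitter's state mixed and reduce its mean dipole. The first acts at the mode frequency $\nu$ and the second at a rate of at most $\eta$, which gives the denominator $(\nu+\eta)^2$.

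The bound is asymptotically sharp at every brightness. Fix $\eta_0>0$ and $0<n_0<1$, and apply the continuous drive

$$
\Delta=\eta_0(1-2n_0),\qquad \Omega=2\eta_0\sqrt{n_0(1-n_0)} . \tag{6}
$$

In units $\nu_c=1$, let $\alpha\to0$ with $\Gamma\le\alpha^3$ and $k_BT\le\sqrt\alpha$. We prove that $\bar n=n_0+O(\alpha)$, $\eta=\eta_0+O(\alpha)$ and

$$
\Lambda=S(\eta)\,\big[1+O(\sqrt\alpha)\big]. \tag{7}
$$

Together, Eqs. (4) and (7) give the best coherent fraction over all waveforms of the same power and brightness:

$$
\mathcal F_{CS}^{\max}=(1-\bar n)\Big\{1-S(\eta)\big[1+O(\sqrt\alpha)\big]\Big\}. \tag{8}
$$

At $T=0$, $S(\eta)$ has the form of the Silbey–Harris variational exponent [10]. Equation (8) shows that this quantity is an optimum over all optical control. The prefactor $1-\bar n$ exceeds the atomic value because the phonons cool the dressed emitter, which is the mechanism identified in Ref. [12].

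For strongly coupled emitters, a second bound restores the full Franck–Condon factor. At any coupling and temperature, every drive satisfies

$$
\sqrt{\frac{\mathcal F_{CS}}{1-\bar n}}\ \le\ B+\sqrt2\,\eta\,\|\varphi\|_1+\sqrt{\frac{2\Gamma}{1-\bar n}}\,\|\varphi\|_2 . \tag{9}
$$

Here $\varphi(\tau)$ is the phonon propagator, equal to $K(\tau)$ at $\eta=0$, and the norms are taken over $\tau>0$. Sustaining the population requires $\Gamma\le2\eta(1-\bar n)$, so both corrections vanish as $\eta\to0$. In this limit $\mathcal F_{CS}\le(1-\bar n)B^2$. This proves the coherence limit of Refs. [5–7] without a master equation for the phonons, and extends it to all waveforms, including trains of pulses shorter than the phonon memory.

Weak continuous driving tests both ends of the trade-off at arbitrary coupling and temperature. On resonance, with $\Gamma\to0$, it attains Eq. (9). Far from resonance it gives $\Lambda\simeq\eta^{-2}\int_0^\infty J\coth(\nu/2k_BT)\,d\nu$, which is the large-$\eta$ form of $S(\eta)$. The least possible loss at low brightness therefore falls as $1/\eta^2$, and Eq. (4) fixes its coefficient to within a factor $1+c\,\alpha\nu_c^2$. No waveform improves on this scaling.

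These results explain why the sideband appears constant in resonant experiments. The device of Ref. [6] has $\hbar\nu_c=0.84$ meV and $\hbar\Gamma\approx0.03$ meV. At a saturation parameter of 10, the atomic population formula gives $\hbar\eta\approx0.07$ meV, far below the phonon cut-off. At $T=0$, however, $S(\eta)\le S(0)\nu_c^2/\eta^2$. A weak laser 4 meV below the transition then lowers the leading-order loss more than twentyfold, at the cost of a much smaller scattering cross-section.

In conclusion, the phonon limit on coherent scattering is a trade-off between coherence, brightness and laser power. Equations (4) and (9) bound it for all drives, and Eq. (8) solves it at weak coupling, low temperature and slow decay. The exact optimum at intermediate $\eta$ remains open for strong coupling, higher temperatures or fast decay. The bounds assume linear phonon coupling and a flat photonic density of states, and they refer to the emitted light before any spectral filter.

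## References

[1] H. M. Gibbs and T. N. C. Venkatesan, Opt. Commun. **17**, 87 (1976).
[2] H. S. Nguyen *et al.*, Appl. Phys. Lett. **99**, 261904 (2011).
[3] C. Matthiesen, A. N. Vamivakas, and M. Atatüre, Phys. Rev. Lett. **108**, 093602 (2012).
[4] A. Nazir and D. P. S. McCutcheon, J. Phys.: Condens. Matter **28**, 103002 (2016).
[5] J. Iles-Smith, D. P. S. McCutcheon, J. Mørk, and A. Nazir, Phys. Rev. B **95**, 201305(R) (2017).
[6] A. J. Brash *et al.*, Phys. Rev. Lett. **123**, 167403 (2019); arXiv:1904.05284.
[7] Z. X. Koong *et al.*, Phys. Rev. Lett. **123**, 167402 (2019).
[8] S.-Y. Lee and E. J. Heller, J. Chem. Phys. **71**, 4777 (1979).
[9] R. A. Bogaczewicz and P. Machnikowski, arXiv:2512.19435.
[10] R. Silbey and R. A. Harris, J. Chem. Phys. **80**, 2615 (1984).
[11] M. Bundgaard-Nielsen and J. Iles-Smith, arXiv:2604.13541.
[12] D. P. S. McCutcheon and A. Nazir, Phys. Rev. Lett. **110**, 217401 (2013).
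[13] M. Bundgaard-Nielsen, J. Iles-Smith, and S. Hughes, arXiv:2612.22697.
[14] G. Gordon, G. Kurizki, and D. A. Lidar, Phys. Rev. Lett. **101**, 010403 (2008).
[15] K. Khodjasteh, T. Erdélyi, and L. Viola, Phys. Rev. A **83**, 020305(R) (2011).
[16] D. Tamascelli, A. Smirne, J. Lim, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **123**, 090402 (2019).
[17] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
[18] A. K. Ekert *et al.*, Phys. Rev. Lett. **88**, 217901 (2002).
[19] V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).
[20] C. Stein, in *Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 2, p. 583 (1972).

---

# Supplemental Material

## I. Theoretical Background

### A. Model and notation

A thermal harmonic bath acts on the emitter exactly like a vacuum bath with frequencies $\nu\in\mathbb R$ and spectral density [16]

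$$
g(\nu)^2=J_T(\nu)=\frac{\alpha\nu^3e^{-\nu^2/\nu_c^2}}{1-e^{-\nu/k_BT}} .
$$

We use this representation, with $[b_\nu,b_{\nu'}^\dagger]=\delta(\nu-\nu')$, $H_B=\int\nu\,b_\nu^\dagger b_\nu\,d\nu$ and coupling $\hat nX$, where $X=\int g\,(b_\nu+b_\nu^\dagger)\,d\nu$. Frequency integrals run over $\mathbb R$ unless stated otherwise. Then

$$
K(\tau)=\int\frac{J_T\,e^{-i\nu\tau}}{(|\nu|+\eta)^2}\,d\nu,\qquad S(\eta)=K(0).
$$

Spontaneous emission is represented by a vacuum white-noise input [17], so the initial state $\Psi$ of the whole system is pure. In the Heisenberg picture,

$$
b_\nu(t)=e^{-i\nu t}b_\nu(0)-ig(\nu)\int_0^te^{-i\nu(t-s)}\hat n(s)\,ds,\qquad b_\nu(0)\Psi=0 . \tag{S1}
$$

Emitter and phonon operators commute at equal times.

Time averages may be taken along any sequence of growing windows on which they converge. For a scalar or vector function, $[\![x]\!]$ denotes the root-mean-square of $\|x(t)\|$. Minkowski's inequality gives $[\![k*x]\!]\le\|k\|_1[\![x]\!]$ for the convolutions used below.

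Let $\rho(t)$ be the emitter's reduced state, and set

$$
v=n(1-n),\qquad D=\det\rho=v-|\langle\sigma\rangle|^2,\qquad V=\bar n(1-\bar n).
$$

Then $V-\bar v=\overline{(n-\bar n)^2}\ge0$, and Eq. (1) becomes

$$
\Lambda V=V-\bar v+\bar D . \tag{S2}
$$

Without phonons, $\dot D=\Gamma(n^2-D)$ for any drive. Hence $\bar D=\overline{n^2}$ and $\mathcal F_{CS}\le1-2\bar n$, with equality for constant $n$.

### B. Exact identities for the population current

The optical current is $\hat\jmath=i[H,\hat n]=\tfrac i2(\Omega^*\sigma-\Omega\sigma^\dagger)$. It satisfies $\hat\jmath^{\,2}=|\Omega|^2/4$ and $\{\hat\jmath,\hat n\}=\hat\jmath$. For $\hat m=\hat\jmath-\Gamma\hat n$ we have $\dot n=\langle\hat m\rangle$ and $\langle\hat m^2\rangle=|\Omega|^2/4-\Gamma\dot n$. Since $\dot n$ averages to zero,

$$
[\![\hat m\Psi]\!]=\Omega_{\rm rms}/2=\eta\sqrt V . \tag{S3}
$$

Also $|\langle\hat\jmath\rangle|\le|\Omega|\sqrt v$, so $\Gamma\bar n=\overline{\langle\hat\jmath\rangle}\le\Omega_{\rm rms}\sqrt V$. This gives

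$$
\Gamma\le2\eta(1-\bar n). \tag{S4}
$$

Because $\hat n$ commutes with the phonon coupling,

$$
\frac{d}{dt}\langle\hat nb_\nu\rangle=\langle\hat\jmath b_\nu\rangle-(i\nu+\Gamma)\langle\hat nb_\nu\rangle-ign .
$$

Subtracting $d(n\langle b_\nu\rangle)/dt$ gives an exact equation for the covariances:

$$
\Big(\frac{d}{dt}+i\nu+\Gamma\Big)\mathrm{Cov}(\hat n,b_\nu)=\mathrm{Cov}(\hat\jmath,b_\nu)-ig(\nu)\,v . \tag{S5}
$$

Additional pure dephasing changes neither these identities nor the equation of motion of $\hat n$. The bounds of Sec. II therefore hold in its presence.

## II. Bounds for Arbitrary Driving

### A. Two copies of the emitter

Take two independent copies of the whole system in the state $\Phi=\Psi\otimes\Psi$, marking the second with primes. The projector $P_s$ onto the singlet state of the two emitters has expectation $(1-\mathrm{Tr}\rho^2)/2=D$, as in the swap test [18]. Define

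$$
N=\hat n-\hat n',\qquad Y=\hat\jmath-\hat\jmath',\qquad a_\nu=(b_\nu-b_\nu')/\sqrt2 .
$$

These obey

$$
\|N\|=1,\qquad\|Y\|=|\Omega|,\qquad\|N\Phi\|^2=2v\le\tfrac12,\qquad\|Y\Phi\|^2\le\tfrac12|\Omega|^2 .
$$

With $f(\nu)=g(\nu)/(|\nu|+\eta)^2$, introduce

$$
A=\int f(\nu)\big[(\nu-i\Gamma)N+iY\big]a_\nu\,d\nu,\qquad W=A+A^\dagger .
$$

We have $\langle Na_\nu\rangle=\sqrt2\,\mathrm{Cov}(\hat n,b_\nu)$ and $\langle Ya_\nu\rangle=\sqrt2\,\mathrm{Cov}(\hat\jmath,b_\nu)$. Equation (S5) then gives

$$
\langle A\rangle=-\sqrt2\,Sv+i\sqrt2\,\frac{d}{dt}\int f\,\mathrm{Cov}(\hat n,b_\nu)\,d\nu .
$$

The last integral is bounded in time by Eq. (S1), so its derivative averages to zero. Thus $\overline{\langle W\rangle}=-2\sqrt2\,S\bar v$.

The operator $W$ anticommutes with the swap of the two emitters, so it connects the singlet only to the triplet. Therefore

$$
|\langle W\rangle|=2\,|\mathrm{Re}\langle P_s\Phi|W\Phi\rangle|\le2\sqrt D\,\|W\Phi\| .
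$$

Averaging and applying the Cauchy–Schwarz inequality gives

$$
2S^2\bar v^2\le\bar D\,[\![W\Phi]\!]^2 . \tag{S6}
$$

### B. Bounding the fluctuations

Write $A=O_1a_1+O_2a_2$, with

$$
O_1=N,\qquad O_2=iY,\qquad a_1=\int f\,(\nu-i\Gamma)\,a_\nu\,d\nu,\qquad a_2=\int f\,a_\nu\,d\nu .
$$

Let $K_1=i(\dot K-\Gamma K)$, $K_2=K$ and $\ell_i=\int_0^\infty|K_i|\,d\tau$. With weights $w_1=1$ and $w_2=\eta$, we have $\ell=\sum_iw_i\ell_i$.

Equation (S1) expresses annihilation operators acting on $\Phi$ through the past of the emitters:

$$
a_i(t)\Phi=-\frac{i}{\sqrt2}\int_0^tK_i(t-s)N(s)\Phi\,ds,
$$

$$
a_i(t)a_j(t)\Phi=-\frac12\int_0^t\!\!\int_0^tK_i(t-s')K_j(t-s)\,\mathcal T[N(s')N(s)]\,\Phi\,ds\,ds' .
$$

Here $\mathcal T$ places the later operator on the left. For the second line, write $a_i(t)$ as a field operator at time $s$ plus the source accumulated between $s$ and $t$. The field operator commutes with $N(s)$, and can then be evaluated on $\Phi$. This is the time-domain version of the pull-through formula [19].

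The norm of the ordered product acting on $\Phi$ is at most $\|N(\min(s,s'))\Phi\|$. Using $[\![N\Phi]\!]\le\sqrt{2V}$ and $\|N\Phi\|\le1/\sqrt2$, we find

$$
[\![a_i\Phi]\!]\le\ell_i\sqrt V,\qquad\|a_i\Phi\|\le\frac{\ell_i}{2},\qquad
[\![a_ia_j\Phi]\!]\le\ell_i\ell_j\sqrt{\frac V2},\qquad\|a_ia_j\Phi\|\le\frac{\ell_i\ell_j}{2\sqrt2}.
$$

We combine the averaged estimates with $\|O_1\|=1$, and the pointwise estimates with $[\![\,\|O_2\|\,]\!]=2\eta\sqrt V$. For $k=1,2$ this gives

$$
[\![\,\|O_k\|\,a_i\Phi]\!]\le w_k\ell_i\sqrt V,\qquad
[\![\,\|O_k\|\,a_ia_j\Phi]\!]\le w_k\ell_i\ell_j\sqrt{V/2},\qquad
[\![O_k^\dagger\Phi]\!]\le w_k\sqrt{2V}. \tag{S7}
$$

Now expand $\|W\Phi\|^2=\langle A^\dagger A\rangle+\langle AA^\dagger\rangle+2\,\mathrm{Re}\langle A^2\rangle$.

Both $\langle A^\dagger A\rangle$ and the normally ordered part of $\langle AA^\dagger\rangle$ are bounded in modulus by $\big(\sum_i\|O_i\|\,\|a_i\Phi\|\big)^2$. By Eq. (S7), each averages to at most $V\ell^2$.

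Next, $|\langle A^2\rangle|\le\sum_{ij}\|O_i^\dagger\Phi\|\,\|O_j\|\,\|a_ia_j\Phi\|$. This also averages to at most $V\ell^2$.

What remains is the commutator term of $\langle AA^\dagger\rangle$. With $M=Y-\Gamma N=\hat m-\hat m'$, it equals $\int f^2\|(\nu N-iM)\Phi\|^2d\nu$. Equation (S3) gives $[\![M\Phi]\!]\le\eta\sqrt{2V}$, so its average is at most

$$
2V\int f^2(|\nu|+\eta)^2\,d\nu=2VS .
$$

Adding these contributions gives $[\![W\Phi]\!]^2\le2V(S+2\ell^2)$. Equation (S6) becomes

$$
\bar D\ge\Lambda_0\,\frac{\bar v^2}{V},\qquad\Lambda_0=\frac{S^2}{S+2\ell^2}.
$$

Since $S=K(0)=-\int_0^\infty(\dot K-\Gamma K)e^{-\Gamma\tau}d\tau\le\ell$, we have $\Lambda_0<1/2$. The function $V-\bar v+\Lambda_0\bar v^2/V$ therefore decreases on $0\le\bar v\le V$, with minimum $\Lambda_0V$. Equation (S2) gives $\Lambda\ge\Lambda_0$, which is Eq. (4).

### C. Size of the correction

Set $\nu_c=1$. In this subsection $c$ denotes constants that depend only on an upper bound for $k_BT$. By Eq. (S4), $\ell\le\|\dot K\|_1+3\eta\|K\|_1$.

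Up to a phase, $\dot K$ and $\eta K$ are Fourier transforms of $J_Th$, with $h=\nu/(|\nu|+\eta)^2$ and $h=\eta/(|\nu|+\eta)^2$ respectively. In both cases $|h|\le(|\nu|+\eta)^{-1}$ and $|h'|\le2(|\nu|+\eta)^{-2}$. We also have

$$
|J_T|+|\nu J_T'|\le c\,\alpha\nu^2e^{-\nu^2/2},\qquad\frac{|\nu|}{|\nu|+\eta}\le\frac{1+|\nu|}{1+\eta}.
$$

Thus $J_Th$ and its derivative have $L^2$ norms of at most $c\,\alpha/(1+\eta)$. By Cauchy–Schwarz and Plancherel's theorem, these two norms control the $L^1$ norm of the Fourier transform, so $\ell\le c\,\alpha/(1+\eta)$.

Keeping only $\tfrac12\le\nu\le1$ in Eq. (3) gives $S\ge\alpha/[c(1+\eta)^2]$. Hence $2\ell^2/S\le c\,\alpha$, uniformly in $\eta$ and $\Gamma$.

### D. The Franck–Condon limit at any coupling

Let $S_0=S(0)$ and $\beta=\int(g/\nu)\,b_\nu\,d\nu$, and define the polaron operators

$$
p=\beta+S_0\hat n,\qquad\tilde\sigma=\sigma\,e^{\beta^\dagger-\beta}.
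$$

Then $[p,p^\dagger]=S_0$, the operator $\tilde\sigma$ commutes with $p$ and $p^\dagger$, and $\sigma=\tilde\sigma e^{p-p^\dagger}$. In addition, $\tilde\sigma^\dagger\tilde\sigma=\hat n$, $\tilde\sigma\tilde\sigma^\dagger=1-\hat n$ and $|\langle\tilde\sigma\rangle|\le\sqrt v$.

We use an operator version of Stein's Gaussian interpolation [20]. For $0\le\lambda\le1$, set

$$
E_\lambda=Be^{-\lambda p^\dagger}e^{\lambda p}=e^{-(1-\lambda^2)S_0/2}\,e^{\lambda(p-p^\dagger)} .
$$

This satisfies $\|E_\lambda\|\le1$ and $\partial_\lambda E_\lambda=E_\lambda p-p^\dagger E_\lambda$. Integrating over $\lambda$ gives

$$
|\langle\sigma\rangle-B\langle\tilde\sigma\rangle|
=\Big|\int_0^1\big\langle\tilde\sigma E_\lambda p-p^\dagger\tilde\sigma E_\lambda\big\rangle\,d\lambda\Big|
\le\big(\sqrt{1-n}+\sqrt n\big)\|p\Psi\|\le\sqrt2\,\|p\Psi\| . \tag{S8}
$$

By Eq. (S1), $\beta(t)\Psi=\int_0^t\dot\varphi(t-s)\hat n(s)\Psi\,ds$. We integrate by parts, using $\varphi(0)=S_0$ and $\hat n(0)\Psi=0$:

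$$
p(t)\Psi=\int_0^t\varphi(t-s)\,d\hat n(s)\,\Psi .
$$

The quantum Langevin equation [17] gives $d\hat n\,\Psi=\hat m\Psi\,ds-\sqrt\Gamma\,d\mathcal B^\dagger\sigma\Psi$, where $d\mathcal B^\dagger$ is the photon input increment. The noise increments are orthogonal, with squared norm $\Gamma n(s)\,ds$. With Eq. (S3),

$$
[\![p\Psi]\!]\le\eta\sqrt V\,\|\varphi\|_1+\sqrt{\Gamma\bar n}\,\|\varphi\|_2 .
$$

Finally, Eq. (S8) implies $[\![\langle\sigma\rangle]\!]\le B\sqrt V+\sqrt2\,[\![p\Psi]\!]$. Dividing by $\sqrt V$ yields Eq. (9).

## III. Attaining the Bounds

### A. Continuous driving at finite brightness

We now prove Eq. (7), with $\nu_c=1$, $\Gamma\le\alpha^3$ and $k_BT\le\sqrt\alpha$. Constants in $O(\cdot)$ depend only on $\eta_0$ and $n_0$. Estimates of time-dependent vectors refer to $[\![\cdot]\!]$, defined here with the limit superior, unless they are stated to be uniform.

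The temperature condition gives

$$
\int_{\nu<0}J_T\,d\nu=O(\alpha^3),\qquad\sup_{\nu<0}|\nu|J_T=O(\alpha^3). \tag{S9}
$$

Let $q$ be the lowering operator between the dressed states of the drive (6), and let $P=q^\dagger q$. Up to a constant, $H=\eta_0P+\hat nX+H_B$, with

$$
\hat n=n_0+r(q+q^\dagger)+\mu P,\qquad r=\sqrt{n_0(1-n_0)},\qquad\mu=1-2n_0 . \tag{S10}
$$

Define $x=q\Psi$, $y=q^\dagger\Psi$ and $z=P\Psi$, so that $\|x\|^2=\|z\|^2=\langle P\rangle$. The aim is to show that $x$ is essentially a one-phonon state.

#### 1. Equations of motion

Let $u(t)=\int g\,e^{i\nu t}b_\nu^\dagger(0)\,d\nu$ and $C(\tau)=\int J_Te^{-i\nu\tau}d\nu$. The operator

$$
R=-i\int_0^sC(t-s')\,\hat n(s')\,ds'
$$

has norm at most $\int_{\mathbb R}|C|=O(\alpha)$. By Eq. (S1), $u^\dagger(t)+R$ is a phonon operator at time $s$, so it commutes with any emitter operator $Q(s)$. For $\|Q\|\le1$ it follows, uniformly in $s$ and $t$, that

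$$
u^\dagger(t)Q(s)\Psi=[Q(s),R]\Psi=O(\alpha),\qquad Q(t)X(t)\Psi=u(t)Q(t)\Psi+O(\alpha). \tag{S11}
$$

Since $\|u\zeta\|^2=C(0)\|\zeta\|^2+\|u^\dagger\zeta\|^2$, any vector $\zeta=Q(s)\Psi$, or a sum of two such vectors, obeys

$$
\|u\zeta\|\le\sqrt{C(0)}\,\|\zeta\|+O(\alpha),\qquad C(0)=O(\alpha). \tag{S12}
$$

The Heisenberg equations are then

$$
\begin{aligned}
\dot x+i\eta_0x&=iu\,(2rz-r\Psi-\mu x)+e_x,\\
\dot y-i\eta_0y&=iu\,(r\Psi-2rz+\mu y)+e_y,\\
\dot z&=ir\,u\,(x-y)+e_z .
\end{aligned} \tag{S13}
$$

Each remainder consists of a uniformly $O(\alpha)$ term and photon white noise of intensity $O(\Gamma)$. After convolution with a fixed kernel in $L^1\cap L^2$, it is $O(\alpha)$.

We extend all functions by zero to $t<0$. The resulting transients do not affect the averages.

#### 2. Energy balance

Let $\Pi$ be the filter that multiplies $e^{i\omega t}$ by a smooth function $\theta(\omega)\in[0,1]$. We choose $\theta=1$ near $\omega=-\eta_0$, with support in $[-3\eta_0/2,-\eta_0/2]$.

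Equation (S11) shows that $\|X\Psi\|$ is bounded. Radiative decay therefore changes $\langle H\rangle$ at a rate $O(\Gamma)$, and $\langle H-H_B\rangle$ stays bounded. Using Eq. (S1),

$$
\langle H_B\rangle(t)=\int\nu J_T\,\Big\|\int_0^te^{i\nu s}\hat n(s)\Psi\,ds\Big\|^2d\nu\le O(1+\Gamma t).
$$

By Plancherel's theorem and Eq. (S9), negative frequencies contribute no less than $-O(\alpha^3)\,t$. On $[\eta_0/2,3\eta_0/2]$, the weight $\nu J_T$ is at least a constant times $\alpha$. A second use of Plancherel's theorem gives

$$
\Pi\,\hat n\Psi=O(\alpha). \tag{S14}
$$

#### 3. The dressed-state population

Write $\epsilon=\alpha+\sqrt\alpha\,[\![x]\!]$. The vectors $\Pi y$ and $\Pi z$ follow from the right-hand sides of Eq. (S13) by applying the multipliers $\theta/[i(\omega-\eta_0)]$ and $\theta/(i\omega)$. Both have rapidly decaying kernels, which we denote by $k$. There are three types of term.

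First, $ux$ and $uz$ are $O(\epsilon)$ by Eq. (S12).

Second, only modes with $\nu<0$ in $u\Psi$ pass the filter. They contribute $O(\alpha^{3/2})$ by Eq. (S9).

Third, for $uy$, Eq. (S13) gives

$$
y(s)=e^{i\eta_0(s-t)}y(t)+O\big(\sqrt\alpha\,(1+|s-t|)\big)
$$

uniformly. By Eq. (S12), the remainder contributes $O(\alpha)$ to $\int k(t-s)u(s)y(s)\,ds$. The leading term is the creation operator $\int k(t-s)e^{i\eta_0(s-t)}u(s)\,ds$ acting on $y(t)$. This operator contains only modes with $\nu+\eta_0$ in the support of $\theta$, all of which have $\nu<0$. Equations (S9) and (S11) bound its contribution by $O(\alpha)$.

Hence $\Pi y$ and $\Pi z$ are $O(\epsilon)$. Applying $\Pi$ to Eq. (S10) and using Eq. (S14) then gives $\Pi x=O(\epsilon)$.

To obtain $(1-\Pi)x$, apply the multiplier $(1-\theta)/[i(\omega+\eta_0)]$ to the first line of Eq. (S13). Its kernel lies in $L^1\cap L^2$, because the multiplier and its derivative are square integrable. Only the term $-iru\Psi$ exceeds $O(\epsilon)$, so

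$$
x=\xi+O(\epsilon),\qquad\xi=-r\int_0^\infty\frac{g(\nu)\,e^{i\nu t}}{\nu+\eta_0}\,b_\nu^\dagger(0)\Psi\,d\nu .
$$

Here $\|\xi\|^2=r^2S(\eta_0)+O(\alpha^3)$. For small $\alpha$ this implies $[\![x]\!]=O(\sqrt\alpha)$, and so $\epsilon=O(\alpha)$. Therefore

$$
\overline{\langle P\rangle}=r^2S(\eta_0)+O(\alpha^{3/2}).
$$

Because $\langle\Psi|\xi\rangle=0$ and $\|x\|\le1$, both $\langle q\rangle$ and $\langle P\rangle$ are $O(\alpha)$ in root mean square. Equation (S10) gives $[\![n-n_0]\!]=O(\alpha)$. It follows that $V=r^2+O(\alpha)$, $V-\bar v=O(\alpha^2)$ and $\eta=\eta_0+O(\alpha)$.

Finally, $D\le\langle P\rangle$, so Eq. (S2) gives $\Lambda\le S(\eta)[1+O(\sqrt\alpha)]$. Equation (4) supplies the matching lower bound, which proves Eqs. (7) and (8).

### B. Weak driving at any coupling

For completeness we recall the standard weak-drive solution [8,9]. Let $\delta$ be the polaron-shifted transition frequency minus the laser frequency. To first order in $\Omega$,

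$$
\langle\sigma\rangle=-\frac{i\Omega}{2}\chi,\qquad\chi=B^2\int_0^\infty e^{-(i\delta+\Gamma/2)\tau+\varphi(\tau)}\,d\tau .
$$

The steady-state balance $\Gamma n=\langle\hat\jmath\rangle$ then gives, as $\Omega\to0$,

$$
\eta^2=\frac{\Gamma}{2\,\mathrm{Re}\,\chi},\qquad\mathcal F_{CS}=\eta^2|\chi|^2 .
$$

For $\delta=0$ and $\Gamma\to0$, integrability of $e^\varphi-1$ gives $\chi=2B^2/\Gamma+O(1)$. Thus $\eta\to0$ and $\mathcal F_{CS}\to B^2$, which attains Eq. (9).

For large detuning, write $B^2e^{\varphi(\tau)}=\mathbb E\,e^{-i\mathcal E\tau}$, where $\mathcal E$ follows the Franck–Condon energy distribution. This distribution has variance $C(0)$ and finite moments of all orders. With $G=(\mathcal E+\delta-i\Gamma/2)^{-1}$,

$$
\eta^{-2}=\mathbb E|G|^2,\qquad\Lambda=\frac{\mathbb E|G-\mathbb EG|^2}{\mathbb E|G|^2}.
$$

At fixed $\Gamma$, the region $|\mathcal E|>\delta/2$ contributes less than any power of $1/\delta$. Expanding $G$ on the remaining region gives $\eta=\delta+O(1)$ and

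$$
\Lambda=\frac{C(0)}{\eta^2}\big[1+O(1/\eta)\big].
$$

This equals $S(\eta)$ to leading order in $1/\eta$, at every coupling strength and temperature.
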